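# Purified deep networks with certified errors for the steady states of open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep networks have been applied to steady states of the Lindblad equation either by giving up positivity or by restricting the architecture so that ancillas can be traced out. We remove this trade-off. An arbitrary network encodes a purification and is optimized together with a coherent absorber acting on the ancillas. The cost function is an ordinary Monte-Carlo average. For every Lindbladian and every state, its minimum over absorbers is polynomially equivalent to the trace norm of the residual. The customary $L_2$ cost has no such property: for the dissipative Ising and Heisenberg models it is exponentially small on states with wrong local observables. For $N$ weakly coupled driven spins in any dimension, we construct convolutional networks that reach trace distance $\delta$ with $\mathrm{poly}(N/\delta)$ parameters. For the Ising model in this regime, sums of product operators need exponentially many terms. That class contains mean-pooled networks with linear read-out and the recent coherent-state ansatz. All results are analytical.

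## I. Introduction

Neural quantum states replace the exponentially many amplitudes of a wavefunction by a trainable network [1]. For ground states any architecture may be used, because every output is a physical state and the energy ranks the candidates. For the non-equilibrium steady state (NESS) of an open system, neither property is automatic.

Purified restricted Boltzmann machines (RBM) [2,3] and Gram-Hadamard density operators [4] are positive by construction, but they need a product structure that allows the ancillas to be summed exactly. Networks for measurement probabilities are unrestricted but need not describe a positive operator [5]. Mellak, Arrigoni and von der Linden parametrized the density matrix directly with a convolutional network (CNN) [6]. By dropping positivity they improved on the RBM, with a parameter count independent of system size. A transformer version followed [7]. More recently, Tosca *et al.* reported better Ising benchmarks than Refs. [5,6] with a signed mixture of product states [8], which is not guaranteed to be positive either.

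These works judge accuracy by comparison with reference data or by apparent convergence. Weimer argued that the proper variational quantity is the trace norm of the residual [9], but it is not a Monte-Carlo average. Semidefinite relaxations give rigorous bounds on individual observables [10], without producing a global state.

We show that the purification can be kept with an unrestricted network, at a cost function that controls the trace norm. Our starting point is the coherent quantum absorber of Stannigel, Rabl and Zoller [11]: a purification of the NESS is a dark state of the system cascaded into a suitable second system. This has produced exact solutions when a hidden symmetry fixes the absorber [12]. Here the absorber is variational, and we prove that the correspondence survives approximation, with no dependence on the Hilbert-space dimension. A related characterization of approximately stationary states is known for Lindbladians with detailed balance [13], which we do not assume.

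We first set up the optimization problem and then describe the networks. After that we give results for spin lattices and compare with earlier ansatz functions.

## II. Optimizing a purification together with its absorber

With the rates absorbed into $n$ jump operators, the master equation reads

$$\dot\rho=\mathcal L\rho=K\rho+\rho K^\dagger+\sum_kL_k\rho L_k^\dagger,\qquad K=-iH-\tfrac12\sum_kL_k^\dagger L_k. \tag{1}$$

We set $\gamma=\max_k\|L_k\|^2>0$ and $\Lambda=\|K\|$, so that $\|H\|\le\Lambda$ and $\gamma\le\|\sum_kL_k^\dagger L_k\|\le2\Lambda$. For local models $n$ and $\Lambda$ are $O(N)$. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The cost minimized in Refs. [3,6,7] is $C_2=\|\mathcal L\rho\|_2^2/\|\rho\|_2^2$.

We regard the amplitudes $M(\sigma,a)$ of spins $\sigma$ and ancillas $a$ as a matrix. Then

$$\rho=MM^\dagger/\|M\|_2^2 \tag{2}$$

is a density operator for every $M\ne0$. Evaluating $C_2$ would require the exponentially long sum over $a$. To avoid it we introduce an *absorber*, consisting of matrices $B_1,\dots,B_n$ and $G=G^\dagger$ on the ancilla space, and define

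$$R_k=L_kM-MB_k,\qquad S=-iHM+iMG-\tfrac12\sum_k\big(L_k^\dagger MB_k-L_kMB_k^\dagger\big), \tag{3}$$

$$C=\frac{\|S\|_2^2+\gamma\sum_k\|R_k\|_2^2}{\|M\|_2^2}. \tag{4}$$

The equation $C=0$ is the dark-state condition of Ref. [11]. For fixed $M$, minimizing over the absorber is a linear least-squares problem. We call its minimum $C_{\min}$. Expanding the definitions gives a second form of $S$,

$$S=KM-M\tilde K+\tfrac12\sum_k\big(L_k^\dagger R_k+R_kB_k^\dagger\big),\qquad \tilde K=-iG-\tfrac12\sum_kB_kB_k^\dagger. \tag{5}$$

Choosing $G$ is the same as choosing any $\tilde K$ with $\tilde K+\tilde K^\dagger+\sum_kB_kB_k^\dagger=0$.

**Theorem 1.** *For every Lindbladian and every $M$, with any finite ancilla dimension,*

$$\frac{\|\mathcal L\rho\|_1^2}{4(n+1)}\;\le\;C_{\min}\;\le\;47\,\Lambda^{5/3}\,\|\mathcal L\rho\|_1^{1/3}. \tag{6}$$

By the left inequality, any absorber, optimal or not, certifies the residual. By the right one, every nearly stationary state has such a certificate, whichever purification the network has found.

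*Proof of the lower bound.* Let $\|M\|_2=1$. In $SM^\dagger+MS^\dagger$ the terms with $G$ cancel. Substituting $MB_kM^\dagger=L_k\rho-R_kM^\dagger$ and its adjoint gives

$$\mathcal L\rho=SM^\dagger+\tfrac12\sum_k[R_kM^\dagger,L_k^\dagger]+\text{h.c.}$$

For Hermitian $O$, with $\langle A,B\rangle=\operatorname{Tr}A^\dagger B$, it follows that

$$\operatorname{Tr}(O\mathcal L\rho)=2\operatorname{Re}\langle OM,S\rangle+\operatorname{Re}\sum_k\langle[O,L_k]M,R_k\rangle .$$

Since $\operatorname{Tr}\mathcal L\rho=0$, we may subtract from $O$ its mean. The Cauchy-Schwarz inequality then yields

$$|\operatorname{Tr}(O\mathcal L\rho)|^2\le C\Big(4\operatorname{Var}_\rho O+\gamma^{-1}\sum_k\|[O,L_k]M\|_2^2\Big). \tag{7}$$

For $\|O\|\le1$ the bracket is at most $4+4n$. Maximizing over such $O$ gives the claim.

*Proof of the upper bound.* Choose units with $\Lambda=1$. If $2\|\mathcal L\rho\|_1>1$, the choice $B_k=G=0$ gives $C\le5$, which suffices. Otherwise take any $t\in(0,1]$ with $t^3\ge2\|\mathcal L\rho\|_1$. We construct an absorber with $C\le37t$.

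The block row $Y=[(1+K)M,\sqrt2L_1M,\dots,\sqrt2L_nM]$ and the matrix $Y'=(1-K)M$ satisfy $YY^\dagger-Y'Y'^\dagger=2\mathcal L\rho$. As in Uhlmann's theorem, the polar decomposition of $Y^\dagger Y'$ provides $W=[W_0,\dots,W_n]$ with $WW^\dagger=1$ such that $E=Y-Y'W$ obeys

$$\|E\|_2^2=\|Y\|_2^2+\|Y'\|_2^2-2\|Y^\dagger Y'\|_1\le\big\|\sqrt{YY^\dagger}-\sqrt{Y'Y'^\dagger}\big\|_2^2\le t^3 .$$

The last step is the Powers-Størmer inequality $\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1$ for $A,B\ge0$ [14]. The blocks of $E$ are

$$E_0=M(1-W_0)+KM(1+W_0),\qquad E_k=\sqrt2L_kM-(1-K)MW_k .$$

Define $T=[(1+t)+(1-t)W_0]^{-1}$, so that $\|T\|\le1/(2t)$, and

$$Q=(W_0-1)T,\quad U=(1+W_0)T=1+tQ,\quad B_k=\sqrt2\,TW_k,\quad\tilde K=QU^\dagger .$$

Because $T$ commutes with $W_0$,

$$\sum_kB_kB_k^\dagger=2T(1-W_0W_0^\dagger)T^\dagger=-\tilde K-\tilde K^\dagger=\frac1t\Big[\tfrac12-2\big(U-\tfrac12\big)\big(U-\tfrac12\big)^\dagger\Big].$$

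Hence $\tilde K$ is admissible, $\|U\|\le1$ and $\|\sum_kB_kB_k^\dagger\|\le1/(2t)$.

Next, $MQ=KMU-E_0T$ with $\|E_0T\|_2\le\sqrt t/2$. This gives $\|MU-M\|_2=t\|MQ\|_2\le3t/2$, and therefore

$$\|M(1-UU^\dagger)\|_2^2\le1-\|MU\|_2^2\le3t .$$

It follows that

$$\|KM-M\tilde K\|_2=\|KM(1-UU^\dagger)+E_0TU^\dagger\|_2\le\big(\sqrt3+\tfrac12\big)\sqrt t .$$

For the jumps, start from $(1-K)MT^{-1}=2(1-tK)M-(1-t)E_0$ and multiply on the right by $B_k/2$. The result is

$$(1-tK)R_k=-tKL_kM+E_k/\sqrt2-(1-t)E_0B_k/2 .$$

Since $K+K^\dagger\le0$, the inverse of $1-tK$ is a contraction. Thus

$$\Big(\sum_k\|R_k\|_2^2\Big)^{1/2}\le\sqrt2\,t+\frac t{\sqrt2}+\frac t{2\sqrt2}\le\frac{5t}2 .$$

Equation (5) now gives

$$\|S\|_2\le\big(\sqrt3+\tfrac12\big)\sqrt t+\frac{5t}4\Big(\sqrt2+\frac1{\sqrt{2t}}\Big)\le4.9\sqrt t .$$

With $\gamma\le2$ we obtain $C\le37t$. Letting $t$ decrease to $(2\|\mathcal L\rho\|_1)^{1/3}$ completes the proof. ∎

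If the NESS $\rho_{\rm ss}$ is unique, there is a smallest relaxation time $\tau$ such that $\|\Delta\|_1\le\tau\|\mathcal L\Delta\|_1$ for all traceless Hermitian $\Delta$. For every network and absorber,

$$\|\rho-\rho_{\rm ss}\|_1\le2\tau\sqrt{(n+1)\,C}. \tag{8}$$

## III. Deep purified network ansatz

### A. Convolutional purification and absorber

Equation (4) places no condition on the architecture. The purifications behind Refs. [2–4] are special cases. The CNN of Ref. [6] can be reused by feeding it the ancillas $a$ in place of the second spin configuration. We pool its two final feature maps by a sum and read the result as a log-amplitude,

$$\ln M(\sigma,a)=\sum_j\big[F_0(j)+iF_1(j)\big]. \tag{9}$$

The state is then positive and translation invariant for all weights, and the number of weights does not depend on $N$.

The absorber is taken to be sparse. The entry $B_j(a',a)$ vanishes unless $a'$ and $a$ agree outside a fixed patch around site $j$. Its nonzero values are the outputs at $j$ of a CNN that sees only the ancillas. The matrix $G$ is a sum of such terms plus its adjoint.

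### B. Monte-Carlo evaluation

The cost is the mean of

$$C_{\rm loc}(\sigma,a)=\frac{|S(\sigma,a)|^2+\gamma\sum_k|R_k(\sigma,a)|^2}{|M(\sigma,a)|^2} \tag{10}$$

over samples drawn from $|M(\sigma,a)|^2$. Each sample needs $O(N)$ network evaluations, as for $C_2$. The estimator is nonnegative whatever the phases of $M$, and it vanishes identically at a solution. Observables follow from the same samples, as for a pure state.

For fixed convolutional weights the local amplitude ratios are bounded, so $C_{\rm loc}\le C_*=O(N^2)$. Let $\hat C$ be the mean of $n_s$ fresh independent samples. The multiplicative Chernoff bound gives $\Pr(\hat C\le C/2)\le e^{-n_sC/(8C_*)}$. Hence, with probability at least $1-\zeta$,

$$C\le\max\{2\hat C,\;8C_*\ln(1/\zeta)/n_s\}.$$

Polynomially many independent samples thus certify an inverse-polynomial trace-norm residual.

### C. A family with an absorber in closed form

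For one family of networks the absorber needs no parameters of its own. Write $\mathcal L=\sum_s\mathcal L_s$, where $s$ runs over sites and bonds and each $\mathcal L_s$ has the form (1).

Fix a full-rank single-spin state $\rho_0$. Let $v_1,\dots,v_4$ be unit spinors whose Bloch vectors form a regular tetrahedron, and put $u_a=\rho_0^{1/2}v_a/\sqrt2$. The matrices $u_au_a^\dagger$ form a basis and sum to $\rho_0$. We orient the tetrahedron so that no component of any $u_a$ vanishes. On several sites, $u_a$ denotes the tensor product.

For a real function $f$, take

$$M(\sigma,a)=e^{f(a)/2}\prod_iu_{a_i}(\sigma_i). \tag{11}$$

The ancillas then have the distribution $\pi(a)\propto e^{f(a)}\|u_a\|^2$. Define real matrices $A_s$ by $\mathcal L_s(u_bu_b^\dagger)=\sum_aA_s(a,b)\,u_au_a^\dagger$. Let $\partial_{s,b}f(a)$ be the change of $f$ when the labels on $s$ are replaced by $b$. Then

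$$\mathcal L\rho=\sum_a\pi(a)\,\mathcal E(a)\,\frac{u_au_a^\dagger}{\|u_a\|^2},\qquad\mathcal E(a)=\sum_{s,b}A_s(a_s,b)\,e^{\partial_{s,b}f(a)}. \tag{12}$$

Taking the trace shows that $\mathcal E$ has mean zero under $\pi$.

**Lemma.** *The network (11) has a sparse absorber with $C=\frac14\operatorname{Var}_\pi\mathcal E$.*

*Proof.* Let $\phi$ be the $2\times4$ matrix with columns $u_a$, and let $\phi^+=\phi^\dagger\rho_0^{-1}$, so that $\phi\phi^+=1$. A subscript $s$ denotes the tensor power over $s$. With $\Phi=\phi^{\otimes N}$ and $P=\operatorname{diag}e^f$ we have $M=\Phi P^{1/2}$. An operator $X$ on $s$ lifts to $\hat X=\phi_s^+X\phi_s$, which obeys $\Phi\hat X=X\Phi$. Let $\hat{\mathcal L}_s$ be Eq. (1) with the lifted operators.

The Hermitian matrix

$$N_{s,b}=\hat{\mathcal L}_s(|b\rangle\langle b|)-\sum_aA_s(a,b)|a\rangle\langle a|$$

satisfies $\phi_sN_{s,b}\phi_s^\dagger=0$. So $\Pi N_{s,b}\Pi=0$ for the orthogonal projector $\Pi=\phi_s^+\phi_s$. Then $Z_{s,b}=\frac12(1-\Pi)N_{s,b}(1+\Pi)$ obeys $Z_{s,b}+Z_{s,b}^\dagger=N_{s,b}$ and $\phi_sZ_{s,b}=0$. Put

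$$Z=\sum_{s,a}e^{f(a)}Z_{s,a_s}\otimes|a_{s^c}\rangle\langle a_{s^c}| ,$$

where $s^c$ is the complement of $s$. Regarding $\mathcal E$ as a diagonal matrix, we have $\Phi Z=0$ and $\sum_s\hat{\mathcal L}_sP=Z+Z^\dagger+P\mathcal E$. Now set

$$B_k=P^{-1/2}\hat L_kP^{1/2},\qquad\tilde K=P^{-1/2}\Big(\sum_s\hat K_sP-Z\Big)P^{-1/2}-\mathcal E/2 .$$

The second identity gives $\tilde K+\tilde K^\dagger+\sum_kB_kB_k^\dagger=0$. The first, together with the lifting property, gives $R_k=0$ and $KM-M\tilde K=M\mathcal E/2$. By Eq. (5), $C=\frac14\operatorname{Var}_\pi\mathcal E$. Every term of the absorber changes the labels on one site or bond only, and depends on $f$ only through the differences $\partial_{s,b}f$. ∎

## IV. Results

### A. Results for the dissipative Ising and Heisenberg models at arbitrary coupling

The benchmarks of Ref. [6] have $L_j=\sqrt\gamma\,\sigma_j^-$ on every site. Their Hamiltonians are the transverse-field Ising (TFI) model,

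$$H=\frac V4\sum_{\langle i,j\rangle}\sigma_i^z\sigma_j^z+\frac g2\sum_j\sigma_j^x, \tag{13}$$

and the anisotropic Heisenberg model. We first show that $C_2$ obeys no analogue of Theorem 1.

**Theorem 2.** *For both models, at any fixed couplings and in any dimension, there are $c>0$ and density operators $\rho$ with $C_2\le\gamma^2Ne^{-cN/2}$ in which a local observable differs from its steady-state value by $\gamma(1-e^{-cN/4})$. For every purification of these states and every absorber, $C\ge(1-o(1))\gamma^2N/8$.*

*Proof.* The local observable $O_j=\mathcal L^\dagger\sigma_j^z$ has mean $0$ in a steady state and mean $-\gamma$ in the maximally mixed state. For the TFI model it is $g\sigma_j^y-\gamma(1+\sigma_j^z)$. By Pinsker's inequality, the marginal of $\rho_{\rm ss}$ on the support of $O_j$ has entropy at least $\gamma^2/(2\|O_j\|^2)$ below the maximum.

A fixed fraction of these supports can be chosen disjoint. By subadditivity the entropy of $\rho_{\rm ss}$ is at most $N\ln2-cN$ for some $c>0$. Hence $\operatorname{Tr}\rho_{\rm ss}^2\ge2^{-N}e^{cN}$.

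Take $\rho=(1-w)\mathbb 1/2^N+w\rho_{\rm ss}$ with $w=e^{-cN/4}$. Then $\langle O_j\rangle=-(1-w)\gamma$. Since $\mathcal L\mathbb 1=-\gamma\sum_j\sigma_j^z$,

$$C_2\le\frac{\gamma^2N2^{-N}}{w^2\operatorname{Tr}\rho_{\rm ss}^2}\le\gamma^2Ne^{-cN/2}.$$

Finally, $O=\sum_j\sigma_j^z$ has variance at most $N+wN^2$, so Eq. (7) gives $C\ge(1-w)^2\gamma^2N/(8+4wN)$. ∎

A bias of unnormalized Schatten norms towards the maximally mixed state was pointed out in Ref. [9]. Theorem 2 shows that dividing by the purity does not make the cost a certificate. It does not say that a particular optimizer reaches these states.

The absorber in Theorem 1 may be nonlocal. On a chain, local absorbers suffice to make the cost per site arbitrarily small at every coupling, including the benchmark value $V=2\gamma$. Cut the chain into blocks of $l\ge2$ sites. Give each block a purification of its own steady state and an exact absorber, which exists by Theorem 1.

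Then $R_k=0$. After shifting $G$ by a constant, $S=-i(H_\partial-\langle H_\partial\rangle)M$, where $H_\partial$ is the sum of the cut bonds. Each cut bond is correlated only with itself and the two adjacent cut bonds, so

$$C/N\le3V^2/(16\,l). \tag{14}$$

The parameter count is independent of $N$, though exponential in $l$.

### B. Results for weakly coupled spins in any dimension

At weak coupling the convergence becomes exponential. Consider a periodic hypercubic lattice with $N=\ell^D$ sites and the translation-invariant generator

$$\mathcal L=\sum_i\mathcal L_i-iJ\sum_{\langle i,j\rangle}[h_{ij},\,\cdot\,]. \tag{15}$$

We assume that the single-spin generator has a full-rank steady state $\rho_0$ and that its other eigenvalues have real part at most $-2\nu<0$. This covers the TFI model for every $g\ne0$, with $J=V/4$ and $\nu=\gamma/4$. It also covers the Heisenberg model in the same transverse field.

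**Theorem 3.** *There is $J_0>0$, independent of $N$, with the following property. Let $q=|J|/J_0\le\frac12$, $m\ge0$ and $\epsilon_m=(2m+2)^Dq^{m+1}$. There is a CNN of the form (9), with one hidden ReLU layer of kernel width $2m+1$ and $O((16D^2)^m)$ channels, whose weights do not depend on $\ell$. For all $\ell\ge2m+3$ the NESS is unique, and the state $\rho_m$ of this network, with the absorber of the Lemma, satisfies*

$$C\le N\nu^2\epsilon_m^2,\qquad|\langle O\rangle_m-\langle O\rangle_{\rm ss}|\le c_O\,\epsilon_m,\qquad\|\rho_m-\rho_{\rm ss}\|_1\le cN^2\epsilon_m. \tag{16}$$

*Here $O$ is any local observable, and $c_O$ and $c$ do not depend on $N$, $m$ or $J$. The weights can be computed in $e^{O(m)}$ arithmetic operations.*

Trace distance $\delta$ therefore needs $m=O(\ln(N/\delta))$ and $\mathrm{poly}(N/\delta)$ parameters. A single network with $\mathrm{poly}(1/\delta)$ parameters gives local observables to accuracy $O(\delta)$ on all sufficiently large lattices. In this regime, the transfer of weights between sizes proposed in Ref. [6] is thus rigorous and needs no retraining.

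The proof adapts the Kirkwood-Thomas expansion in its fixed-point and algorithmic forms [15]. With a related expansion, Xu and Pan showed that weakly coupled steady states under depolarization and resets are separable [16]. Step 4 is a standard type of perturbative ergodicity estimate [17].

*Proof.* We use the family (11).

*Step 1: norms.* The single-site matrix $A$ is similar to $\mathcal L_i$. It annihilates constants and preserves the space $\mathcal V=\{\chi:\sum_a\|u_a\|^2\chi(a)=0\}$. Rescaling a Schur basis gives a complex basis $\chi_1,\chi_2,\chi_3$ of $\mathcal V$ in which $A$ is triangular, with absolute off-diagonal column sums at most $\nu$. Multiply all three by a small common factor, so that $|\chi_\alpha|\le1$ and each product $\chi_\alpha\chi_\beta$ has coefficients of total modulus at most $1$ in the basis $\{1,\chi_1,\chi_2,\chi_3\}$.

On $\mathbb Z^D$, a monomial $\chi_\mu$ is a product of such functions on $|\mu|$ distinct sites. For $h=\sum_\mu h_\mu\chi_\mu$ let $\|h\|=\sum_\mu|h_\mu|$. This norm is submultiplicative and dominates the supremum norm.

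A *potential* is a formal translation-invariant sum $f=\sum_\mu f_\mu\chi_\mu$ without constant term. Its norm $\|f\|_*$ is the sum of $|f_\mu|$ over the monomials containing the origin. Then $\|\partial_{s,b}f\|\le2|s|\,\|f\|_*$.

Let $[h]$ be the sum of all translates of $h$ with the constant removed, and let $\mathcal A=\sum_iA_i$. The map $\mathcal A$ preserves the support of a monomial. On a support of $k$ sites, the real part of each diagonal entry plus the absolute off-diagonal column sum is at most $-\nu k$. There $\|e^{t\mathcal A}\|\le e^{-\nu kt}$, and so $\|\mathcal A^{-1}\|\le1/(\nu k)$. Exactly $k$ translates of the support contain the origin, which gives

$$\|\mathcal A^{-1}[h]\|_*\le\|h\|/\nu. \tag{17}$$

*Step 2: the fixed point.* Let $e(f)$ be the part of $\mathcal E$ in which $s$ is the origin or one of its $D$ forward bonds. We solve $[e(f)]=0$. Since $\sum_bA(a,b)=0$, we have $e(f)=A_0f+\eta(f)$, where $A_0$ acts at the origin and

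$$\eta(f)=\sum_bA_0(\cdot,b)\big(e^{\partial_{0,b}f}-1-\partial_{0,b}f\big)+\sum_{\text{bonds }s}\sum_bA_s(\cdot,b)\,e^{\partial_{s,b}f}.$$

Because $[A_0f]=\mathcal Af$, the equation becomes

$$f=-\mathcal A^{-1}[\eta(f)]. \tag{18}$$

Put $\alpha=\sum_b\|A_0(\cdot,b)\|$, and write the corresponding sum over the $D$ bonds as $\beta|J|$. For $\chi\in\mathcal V$ we have $\nu\|\chi\|\le\|A\chi\|\le\alpha\|\chi\|$. Hence $r=\nu/(20\alpha)\le1/20$.

Require $J_0\le\nu r/(4\beta)$, and let $J$ be complex with $|J|\le J_0$. Then $\|\eta(0)\|\le\nu r/4$. On the ball $\|f\|_*\le r$, the Lipschitz constant of $\eta$ is at most

$$2\alpha(e^{2r}-1)+4\beta|J|e^{4r}\le5\alpha r+5\beta|J|\le\nu/2 .$$

By Eq. (17), the right side of Eq. (18) is a contraction of this ball. Its iterates starting from $0$ are analytic in $J$ and converge uniformly. The solution is therefore $f=\sum_{k\ge1}J^kf_k$, with real $f_k$, and Cauchy's estimate gives $\|f_k\|_*\le rJ_0^{-k}$.

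*Step 3: locality and network size.* We claim that each monomial of $f_k$ lies in a connected set of at most $k+1$ sites. The order-$k$ part of $\eta$ is a sum of products $A_s(\cdot,b)\prod_j\partial_{s,b}f_{k_j}$ with all $k_j<k$. Here $\sum_jk_j=k$ for a site and $\sum_jk_j=k-1$ for a bond.

By induction, each monomial of a factor lies in a connected set that meets $s$ and adds at most $k_j$ sites to it. The union is connected and has at most $|s|+\sum_jk_j=k+1$ sites. Since $\mathcal A^{-1}$ preserves supports, the claim follows.

Let $f^{(m)}=\sum_{k\le m}J^kf_k$. A connected set $I$ of $m+1$ sites containing the origin is covered by a walk of $2m$ steps, so there are at most $(2D)^{2m}$ such sets. Each carries $4^{m+1}$ label patterns $b$. With one-hot inputs, the indicator of a pattern is $\mathrm{ReLU}(\sum_{i\in I}\mathbf 1[a_i=b_i]-m)$.

Thus $f^{(m)}$ is a sum-pooled ReLU layer with at most $4(16D^2)^m$ channels. Eight more channels supply $\ln u_{a_i}(\sigma_i)$. At order $k$ the recursion has at most $2^k$ products for each $s$ and $b$, each with $e^{O(k)}$ terms. The weights therefore cost $e^{O(m)}$ operations.

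For $q\le\frac12$ we have $\|f^{(m)}\|_*\le r$ and $\|f-f^{(m)}\|_*\le2rq^{m+1}$. The Lipschitz constant of $e$ is at most $2\alpha+\nu/2\le3\alpha$, so

$$\|e(f^{(m)})-e(f)\|\le0.3\,\nu q^{m+1}.$$

Now $[e(f)]=0$, and $e(f^{(m)})$ is supported in a box of side $2m+2$. Hence $\|[e(f^{(m)})]\|_*\le0.3\,\nu\epsilon_m$. On a torus with $\ell\ge2m+3$, $\mathcal E$ is the sum of the translates of this same local function. Writing $\operatorname{osc}_i$ for the largest change caused by altering label $i$, we obtain

$$\operatorname{osc}_i\mathcal E\le0.6\,\nu\epsilon_m. \tag{19}$$

*Step 4: relaxation.* As in Step 1, choose single-spin operators $F_1,F_2,F_3$ with $\operatorname{Tr}\rho_0F_\alpha=0$ and $\|F_\alpha\|\le1$, in which $\mathcal L_i^\dagger$ is triangular with off-diagonal column sums at most $\nu$. Expand an observable in products of these. Let $|O|=\sum_\mu|O_\mu|$, omitting the identity term.

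The map $i[h_{ij},\cdot]$ has some finite $\ell_1$ norm $\beta'$ in this basis, and it annihilates products that miss the bond. A product on $|\mu|$ sites meets at most $2D|\mu|$ bonds. We fix

$$J_0=\min\Big\{\frac{\nu^2}{80\alpha\beta},\;\frac{\nu}{4D\beta'}\Big\}. \tag{20}$$

For $O(t)=e^{t\mathcal L^\dagger}O$, the column sums then bound the right derivative:

$$\frac{d}{dt}|O(t)|\le-\frac\nu2\sum_\mu|\mu|\,|O_\mu(t)|. \tag{21}$$

Thus $|O(t)|\le e^{-\nu t/2}|O|$, and the NESS is unique. Let $X$ be minus the time integral of the non-identity part of $O(t)$. Then

$$\mathcal L^\dagger X=O-\langle O\rangle_{\rm ss},\qquad\sum_\mu|\mu|\,|X_\mu|\le2|O|/\nu. \tag{22}$$

If $\|O\|\le1$, then $|O|\le c_0^N$ for a constant $c_0\ge1$. For traceless Hermitian $\Delta$,

$$|\operatorname{Tr}O\Delta|=\Big|\int_0^\infty\operatorname{Tr}[O(t)\mathcal L\Delta]\,dt\Big|\le\|\mathcal L\Delta\|_1\int_0^\infty\min\{1,c_0^Ne^{-\nu t/2}\}\,dt .$$

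Hence $\tau\le2(1+N\ln c_0)/\nu$.

*Step 5: errors.* We use the covariance estimate for Gibbs measures under Dobrushin's condition [18]. Let $d_{ij}$, for $i\ne j$, be the sum of the supremum norms of the interaction terms containing both sites, and let $d_{ii}=0$. If all row sums of $d$ are below $1$, then with $\Gamma=\sum_{k\ge0}d^k$,

$$|\operatorname{Cov}_\pi(h,h')|\le\tfrac14\sum_{i,j}\operatorname{osc}_ih\;\Gamma_{ij}\operatorname{osc}_jh'. \tag{23}$$

For $f^{(m)}$, Step 3 gives $\sum_jd_{ij}\le r\sum_kk2^{-k}\le0.1$ and $\sum_j|i-j|\,d_{ij}\le r\sum_kk^22^{-k}\le0.3$, where $|i-j|$ is the lattice distance. Summing the series for $\Gamma$ and using the triangle inequality,

$$\sum_j\Gamma_{ij}\le\tfrac{10}9,\qquad\sum_j|i-j|\,\Gamma_{ij}\le\frac{0.3}{0.9^2}<\tfrac12. \tag{24}$$

The Lemma and Eqs. (19), (23) and (24) give the bound on $C$. Equation (8) and the bound on $\tau$ then give the trace-norm bound.

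Finally, let $X(a)$ be the expectation of $X$ in the normalized product state $u_a$. By Eq. (22), $\sum_j\operatorname{osc}_jX\le4|O|/\nu$. By Eq. (12),

$$|\langle O\rangle_m-\langle O\rangle_{\rm ss}|=|\operatorname{Tr}X\mathcal L\rho_m|=|\operatorname{Cov}_\pi(\mathcal E,X)|\le|O|\,\epsilon_m .$$

This is the remaining claim, with $c_O=|O|$. ∎

### C. Comparison with earlier ansatz functions

Two of the methods discussed above represent $\rho$ as a sum of $N_p$ tensor products of single-spin matrices.

- The ansatz of Ref. [8], with $N_c$ components symmetrized over the lattice, has $N_p=O(NN_c)$.
- In the translation-invariant CNN as written in Ref. [6], a matrix element is a linear read-out of mean-pooled features. It is a sum of $N$ functions, each depending on a window of $n_w$ sites ($n_w=5$ for the chain). Hence $N_p\le4^{n_w}N$ for any number of channels. This count does not apply if the read-out is exponentiated.

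**Theorem 4.** *Consider the TFI model in any dimension, with $g\ne0$ and sufficiently small $V\ne0$. There are $\delta_0,c>0$ such that, for large $N$, every sum $\rho'$ of $N_p$ product operators with $\|\rho'-\rho_{\rm ss}\|_1\le\delta_0$ has $N_p\ge e^{cN}$. The terms need not be positive or Hermitian.*

*Proof.* We first show that neighboring spins are correlated. On a bond $\langle i,j\rangle$ let $O=(\sigma_i^\kappa-\langle\sigma^\kappa\rangle_0)(\sigma_j^\lambda-\langle\sigma^\lambda\rangle_0)$, with means taken in $\rho_0$. These nine operators span a space on which $\mathcal L_i^\dagger+\mathcal L_j^\dagger$ is invertible. Let $X_0$ be the preimage of $O$.

From $\langle\mathcal L^\dagger X_0\rangle_{\rm ss}=0$ and Theorem 3 with $m=0$ we obtain, uniformly in $N$,

$$\langle O\rangle_{\rm ss}=-J\operatorname{Tr}\big[X_0(\xi\otimes\xi'+\xi'\otimes\xi)\big]+O(J^2),$$

where $\xi=-i[\sigma^z,\rho_0]$ and $\xi'=\frac12\{\sigma^z-\langle\sigma^z\rangle_0,\rho_0\}$. Other bonds do not contribute at first order, because $X_0$ has mean zero on each of its two sites.

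Both $\xi$ and $\xi'$ are traceless. They are nonzero, since $\langle\sigma^y\rangle_0\ne0$ and $\operatorname{Var}_{\rho_0}\sigma^z>0$. The trace is therefore nonzero for some $\kappa,\lambda$. Each factor of $O$ has steady-state mean $O(J)$, so for small fixed $J\neq0$ the covariance of $\sigma_i^\kappa$ and $\sigma_j^\lambda$ is bounded away from zero.

Next we show that these correlations add up. Take $m=\lfloor(\ell-3)/2\rfloor$, so that $\|\rho_m-\rho_{\rm ss}\|_1\to0$ as $\ell\to\infty$. Choose $k=\lfloor\ell/l\rfloor^D$ translates of the bond with spacing at least $l$. In $\rho_m$, measure $\sigma^\kappa$ on their first sites and $\sigma^\lambda$ on their second sites. Call the outcome strings $x,y$ and their distribution $p$.

Given the ancillas, the outcomes are independent, and each depends only on its own label. By Eqs. (23) and (24), the covariance of $x_j$ with any function of the other entries of $x$ bounded by $1$ is at most $1/(2l)$. So the conditional mean of $x_j$ differs from its mean by at most $1/(2l)$ on average. By uniform continuity of the binary entropy, conditioning lowers the entropy of $x_j$ by at most some $\omega_l$, with $\omega_l\to0$ as $l\to\infty$. The same holds for $y$. The chain rule and subadditivity give

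$$I(x:y)\ge k\,[I(x_1:y_1)-2\omega_l]\ge c_1k \tag{25}$$

for a fixed large $l$ and some $c_1>0$.

Last, we bound the mutual information from above. The same measurement applied to $\rho'$ yields a matrix $p'(x,y)$ of rank at most $N_p$. For large $N$ it satisfies $\sum|p-p'|\le2\delta_0$, and we take $2\delta_0\le1$.

By Auerbach's lemma, the row space of $p'$ has a basis of $\ell_1$ unit vectors in which every coefficient is bounded by the $\ell_1$ norm of the expanded vector. Let $w(y)$ be the sum of their moduli and $z(x)=\sum_y|p'(x,y)|$. Then

$$|p'(x,y)|\le z(x)w(y),\qquad\sum_xz(x)\le2,\qquad\sum_yw(y)\le N_p .$$

The weights $p_1=z/4+2^{-k-1}$ and $p_2=w/(2N_p)+2^{-k-1}$ each have total mass at most $1$. Therefore $I(x:y)\le\sum p\ln[p/(p_1p_2)]$.

Where $p\le2|p'|$, the ratio in the logarithm is at most $16N_p$. The remaining outcomes have $p\le2|p-p'|$, hence total probability at most $4\delta_0$, and there the ratio is at most $4^{k+1}$. Thus

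$$c_1k\le\ln(16N_p)+4\delta_0(k+1)\ln4 .$$

Since $k$ grows in proportion to $N$, a small enough $\delta_0$ gives the claim. ∎

In this regime the ansatz of Ref. [8] needs exponentially many components to reach a small fixed trace distance. The linearly read-out CNN of Ref. [6] cannot reach it unless its window covers a finite fraction of the lattice. The network of Theorem 3 reaches it with logarithmic kernel width and polynomially many parameters. The separation concerns the full state, and it does not conflict with the accurate magnetizations reported in those works.

## V. Conclusion

A deep network does not have to give up positivity to be trained on a Lindblad steady state. Optimizing a purification together with an absorber keeps the free choice of architecture, translation invariance and a size-independent parameter count. It also turns the cost into a rigorous bound on the trace-norm residual, which the $L_2$ cost does not provide. These statements hold at every coupling and for entangled steady states.

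The efficiency results are narrower. Theorem 3 needs a full-rank single-spin steady state, which excludes the Heisenberg model without a field, and its networks describe separable states. The threshold (20) is conservative and does not reach the benchmark coupling $V=2\gamma$. There we have Theorems 1 and 2 and Eq. (14), but no bound on $\tau$ and no proof that a small network suffices. We have run no simulations, so we make no claim about numerical accuracy at that coupling or about the convergence of stochastic optimization. How well small learned absorbers perform there is the natural next question.
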